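# On the Existence of Regular Motions in Classical Yang–Mills Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the motion of spatially homogeneous $SU(2)$ Yang–Mills fields in three-space is not ergodic when the angular momentum is zero or small: quasi-periodic solutions fill a set of positive measure. This disproves the conjecture that these fields form a Kolmogorov K-system. For fields in the plane, every interval of angular momenta contains non-ergodic values. In both dimensions the topological entropy is positive at every angular momentum.

This paper concerns the solutions of the $SU(2)$ Yang–Mills equations that depend on time alone. They form a Hamiltonian system with finitely many degrees of freedom, called Yang–Mills mechanics. We ask whether its motion is ergodic once the known integrals are fixed. No step of the proofs uses a computer.

The system was introduced in [BMS] and [MST], and Chirikov and Shepelyansky [CS] observed numerically that it is chaotic. In 1983 Savvidy [Sa1] argued, from the curvature of the Maupertuis metric, that it is a Kolmogorov K-system, and so in particular ergodic (see also [Sa2]). Most later work treats the planar subsystem with potential $x^2y^2$. Ziglin [Z] proved that it is not integrable, and Dahlqvist and Russberg [DR] located by computer a very small island of stability in it. That subsystem has measure zero in the full phase space. We know of no earlier proof deciding the ergodicity of the three-dimensional system, and of no proof that either system has positive entropy.

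A homogeneous field in $d$ space dimensions is a real $3\times d$ matrix $A(t)$, whose columns $A_i$ belong to $\mathbb R^3\cong su(2)$. Its energy is
$$H=\tfrac12|\dot A|^2+V(A),\qquad V(A)=\tfrac12\sum_{i<j}|A_i\times A_j|^2, \tag{1}$$
where $|A|^2=\operatorname{tr}A^TA$, and it is subject to the Gauss law $A\dot A^T=\dot AA^T$. Gauge rotations act on the left and space rotations on the right. The angular momentum is $L=A^T\dot A-\dot A^TA$, and we put $\|L\|^2=\sum_{i<j}L_{ij}^2$. The substitution $A(t)\mapsto\lambda A(\lambda t)$ multiplies $H$ by $\lambda^4$ and $L$ by $\lambda^3$, so the energy can be normalized at will.

For $E>0$, let $M_d(E,L)$ be the set of states that satisfy the Gauss law and have energy $E$ and angular momentum $L$, divided by the gauge rotations and by the space rotations that fix $L$. It is not compact, and its regular part carries the Liouville measure. The flow is *ergodic* if every invariant measurable set is null or has null complement.

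For diagonal fields $A=\operatorname{diag}(x_1,x_2,x_3)$ the energy is
$$H=\tfrac12(\dot x_1^2+\dot x_2^2+\dot x_3^2)+\tfrac12(x_1^2x_2^2+x_2^2x_3^2+x_3^2x_1^2). \tag{2}$$
Each positive energy level contains the periodic *isotropic orbit* $x_1=x_2=x_3$ of [BMS]. All its Floquet multipliers equal one, so linear theory does not decide what happens near it.

**Theorem A.** *In each positive energy level of (2), every neighborhood of the isotropic orbit contains a set of positive measure made of invariant three-dimensional tori with quasi-periodic motion. In particular (2) is not ergodic.*

Every field with $L=0$ can be rotated into diagonal form. This gives a result in all higher dimensions, including $d=9$, the classical bosonic $SU(2)$ matrix model of [BFSS].

**Corollary.** *For all $d\ge3$ and $E>0$, the flow on $M_d(E,0)$ is not ergodic.*

When $d=3$ and $L\ne0$ there is one more degree of freedom, and $M_3(E,L)$ has dimension seven. The next result has no exceptional values of $L$ in its range.

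**Theorem B.** *There is $\ell_*>0$ with the following property. If $0<\|L\|\le\ell_*E^{3/4}$, then $M_3(E,L)$ contains a relatively compact set of positive measure made of invariant four-dimensional tori with quasi-periodic motion. In particular the flow is not ergodic.*

For $d=2$, Berenstein and Kawai [BK] proposed that the chaotic region fills the phase space when the angular momentum is below a critical value. Their evidence was numerical, with a small regularizing term added to the energy. For (1) itself there is no such range.

**Theorem C.** *Fix $E>0$. Every interval in $(0,\infty)$ contains a set of positive measure of values of $\|L\|$ for which $M_2(E,L)$ has a nonempty open invariant set with compact closure. For these values the flow is not ergodic and has no dense orbit.*

The regular motions coexist with chaotic ones. The last result includes the potential $x^2y^2$, which is the case $d=2$, $L=0$.

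**Theorem D.** *Let $d=2$ or $3$. For every $E>0$ and every $L$, the flow on $M_d(E,L)$ has a compact invariant set of positive topological entropy.*

Section 1 collects three auxiliary results. Sections 2 to 5 contain the proofs of Theorems A to D, in that order. Section 6 gives some extensions and says what remains open. The KAM statement we use is proved in appendix A, and the estimate for long planar excursions in appendix B.

## 1. Preliminaries.

The first result is a KAM theorem with several time scales, of the kind introduced by Arnold [A]. Write action-angle variables as $J=(J',J'')$ and $\varphi=(\varphi',\varphi'')$, where $J'$ has $n'\ge1$ components and $J''$ has $n''\in\{0,1\}$ components. Put $n=n'+n''$.

**Proposition 1.1.** *Let $\Omega\subset\mathbb R^n$ be open, and let*
$$K=\delta\,h(J')+\delta^3k(J,\varphi)+O(\delta^4)$$
*be real analytic in $(\delta,J,\varphi,\tau)$ near $\{0\}\times\Omega\times\mathbb T^n\times(\mathbb R/T\mathbb Z)$, where $\tau$ is the time. Assume $\det D^2h\ne0$. If $n''=1$, assume also that the mean $\bar k$ of $k$ over $\varphi'$ depends only on $J$, and that $\partial_{J''}\bar k\neq0$ and $\partial^2_{J''}\bar k\ne0$.*

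*Then, for every small $\delta>0$, the invariant quasi-periodic $(n+1)$-tori of $K$ fill a set of positive measure in the space of $(J,\varphi,\tau)$.*

The proof is in appendix A. We will take for $h$ the planar central force problem $h=\frac12|p|^2+\bar u|q|^4$, with $\bar u>0$. Its non-circular orbits of positive angular momentum have analytic action variables: the radial action $J_1>0$ and the angular momentum $J_2>0$.

**Lemma 1.2.** *For this problem $\det D^2h(J_1,J_2)\neq0$ on an open dense set.*

**Proof.** By scaling, $h(J)$ is homogeneous of degree $4/3$, so $D^2h\cdot J=\frac13\nabla h\ne0$. If the determinant vanished identically, the image of $D^2h$ would be spanned by $\nabla h$. The direction of $\nabla h$ would then be constant. But the ratio of the radial to the angular frequency tends to $\sqrt6$ at circular orbits and to $2$ at rectilinear ones. Analyticity gives the conclusion. ∎

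Let $c(\tau)$ solve $c''=-2c^3$ with $c(0)=1$ and $c'(0)=0$, and let $T$ be its period. Then $c'^2+c^4=1$ and $c(\tau+T/2)=-c(\tau)$. A bar over a function of $\tau$ denotes its mean. Let $s_1,s_2$ be the functions of mean zero with $s_1'=c$ and $s_2'=s_1$. They also change sign under $\tau\mapsto\tau+T/2$. Define
$$u=\tfrac18+\tfrac34s_1^2,\qquad \gamma=36\,\overline{u s_2^2}-\tfrac1{12}\overline{c^2}.$$

**Lemma 1.3.** *We have $\gamma>0$.*

**Proof.** Integrating by parts twice and using $|c|\le1$,
$$\overline{c^2}=\overline{c''s_2}=-2\,\overline{c^3s_2}\le2\big(\overline{c^2}\big)^{1/2}\big(\overline{s_2^2}\big)^{1/2}.$$
Hence $\overline{s_2^2}\ge\overline{c^2}/4$. Since $u\ge1/8$, we get $\gamma\ge(\frac98-\frac1{12})\overline{c^2}$. ∎

## 2. Proof of Theorem A.

In this section and the next, $d=3$ and $E=3/2$. The isotropic orbit is then $A=c(t)\,\mathrm{Id}$. We first introduce coordinates near it and then compute a normal form. Both steps are done for arbitrary fields, because section 3 needs them in that generality.

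### 2.1. Coordinates near the isotropic orbit.

Let $S$ be the five-dimensional space of traceless symmetric matrices, and write $\sigma(Q)=\operatorname{tr}Q^3$. For $Q\in S$ and $R\in\mathbb R$, diagonalizing $Q$ gives $\operatorname{tr}Q^4=\frac12|Q|^4$ and
$$V(R\,\mathrm{Id}+Q)=\tfrac32R^4-R\,\sigma(Q)+\tfrac18|Q|^4. \tag{3}$$
There is no term quadratic in $Q$.

For $(Q,P)\in S\times S$ we give $Q$ *weight* one and $P$ weight two. The symbol $O_j$ denotes an analytic function whose Taylor series in $(Q,P)$ has only terms of weight at least $j$. A Poisson bracket in $(Q,P)$ lowers the total weight by three.

**Lemma 2.1.** *Near the isotropic orbit, the states satisfying the Gauss law, modulo gauge rotations, have analytic coordinates $(R,v,Q,P)\in\mathbb R^2\times S\times S$ with these properties:*

*(i) the symplectic form is $3\,dv\wedge dR+dP\wedge dQ$;*

*(ii) space rotations act on $(Q,P)$ by conjugation, and $L=2[Q,P]$;*

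*(iii) for some analytic function $b$,*
$$H=\tfrac32(v^2+R^4)-R\,\sigma+\tfrac12|P|^2+\tfrac18|Q|^4+b(R,v)\,|[Q,P]|^2+O_7;$$

*(iv) diagonal states are given by $A=R\,\mathrm{Id}+Q$ and $\dot A=v\,\mathrm{Id}+P$.*

**Proof.** Put $Z=A+i\dot A$. The Gauss law is $\operatorname{Im}ZZ^*=0$, and $L=\operatorname{Im}Z^*Z$. Consider the matrices
$$Z=w\,\mathrm{Id}+(Q+iP)+iwB,$$
with $w\in\mathbb C\setminus\{0\}$ and $B$ real antisymmetric. The gauge orbit of $w\,\mathrm{Id}$ has tangent space $w\cdot so(3)$, and it contains no other scalar matrix. So these matrices form a slice for the gauge action along the isotropic orbit.

With $N=\operatorname{Re}\big(\bar w(Q+iP)\big)$, direct multiplication gives
$$\operatorname{Im}ZZ^*=2|w|^2B+NB+BN-[Q,P],\qquad \operatorname{Im}Z^*Z=\operatorname{Im}ZZ^*+2[Q,P].$$
Thus the Gauss law determines $B=[Q,P]/(2|w|^2)+O_4$, and $L=2[Q,P]$. The slice is invariant under conjugation, so (ii) follows.

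Scalar, traceless symmetric and antisymmetric matrices are mutually orthogonal. Hence the Liouville form $-\frac12\operatorname{Im}\operatorname{tr}(Z^*dZ)$ restricts to
$$-\tfrac12(3+|B|^2)\operatorname{Im}(\bar w\,dw)+\tfrac12\big(\langle P,dQ\rangle-\langle Q,dP\rangle\big).$$
Setting $R+iv=w\,(1+|B|^2/3)^{1/2}$ gives (i) and (iv).

Finally, $H$ is invariant under $Z\mapsto Z^T$, so it is even in $B$. Its part quadratic in $B$ at $Q=P=0$ is invariant under conjugation, hence is a multiple of $|B|^2$. Together with (3) this gives (iii). ∎

Now write $R=a\,c(\tau)$, $v=a^2c'(\tau)$ and $I=2a^3-2$. Then $3\,dv\wedge dR=dI\wedge d\tau$, and
$$\tfrac32(v^2+R^4)=\tfrac32+I+\tfrac1{12}I^2+O(I^3),\qquad a=1+\tfrac16I+O(I^2).$$
Solve $H=3/2$ for $I=-K(Q,P,\tau)$. With $\tau$ as time, the motion on the energy level is governed by the $T$-periodic Hamiltonian
$$K=-c\,\sigma+\tfrac12|P|^2+\tfrac18|Q|^4+K_6+O_7,\qquad K_6=-\tfrac1{12}c^2\sigma^2+b(c,c')\,|[Q,P]|^2. \tag{4}$$

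### 2.2. The normal form.

The cubic term in (4) has mean zero. As in Kapitza's pendulum [K], its oscillation produces a confining effective potential.

**Proposition 2.2.** *There is an analytic, $T$-periodic, canonical change of variables near $Q=P=0$ which fixes the origin, commutes with conjugation, preserves $[Q,P]$, and brings (4) to the form*
$$K=h+\gamma\,\sigma^2+k_0+O_7,\qquad h=\tfrac12|P|^2+\bar u\,|Q|^4.$$
*Here $k_0$ has weight six and is a polynomial with constant coefficients in $|Q|^2$, $|P|^2$, $\langle Q,P\rangle$ and $|[Q,P]|^2$.*

**Proof.** Each of the four steps below is generated by functions invariant under conjugation, so it preserves $[Q,P]$. Let $Y=\nabla\sigma=3Q^2-|Q|^2\mathrm{Id}$. Then $\langle Q,Y\rangle=3\sigma$ and $|Y|^2=\frac32|Q|^4$.

*Step 1.* Replace $P$ by $P+s_1Y$. The time dependence of this change adds $c\sigma$ to the Hamiltonian, which becomes
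$$s_1\langle P,Y\rangle+K_4+K_6+O_7,\qquad K_4=\tfrac12|P|^2+u\,|Q|^4.$$

*Step 2.* Compose with the flow of $\langle P,Y\rangle$ at time $s_2(\tau)$. This cancels the first term. Let $\mathcal D$ be the derivative along that flow; it raises weights by one. We obtain
$$K_4+s_2\,\mathcal DK_4+\tfrac12s_2^2\,\mathcal D^2K_4+K_6+O_7 .$$
From $\mathcal D|Q|^2=6\sigma$ and $\mathcal D\sigma=\frac32|Q|^4$ we get
$$\mathcal D^2|Q|^4=72\,\sigma^2+18\,|Q|^6 .$$
The polynomial $\mathcal D^2|P|^2$ is invariant, and quadratic in each of $Q$ and $P$. Such polynomials form a space of dimension three, because $\operatorname{Sym}^2S$ is the sum of three distinct irreducible representations. A basis is $|Q|^2|P|^2$, $\langle Q,P\rangle^2$, $|[Q,P]|^2$.

So the part of weight six is $(36us_2^2-\frac1{12}c^2)\sigma^2$, plus terms of the kind allowed in $k_0$ with periodic coefficients.

*Step 3.* Let $u_1$ have mean zero and satisfy $u_1'=u-\bar u$. Both $u$ and $u_1$ have period $T/2$. Replace $P$ by $P-u_1\nabla|Q|^4$. The part of weight four becomes $h$. The part of weight five becomes
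$$K_5=s_2\,\mathcal DK_4-4u_1|Q|^2\langle Q,P\rangle,$$
which has mean zero because $s_2$, $s_2u$ and $u_1$ do. The part of weight six gains $8u_1^2|Q|^6$ and a term with coefficient $s_2u_1$, whose mean is zero.

*Step 4.* Remove $K_5$ by the time-one map of a function $\chi$ of weight five and mean zero, with $\partial_\tau\chi=K_5$. Up to sign, the only new term of weight six is $\{h,\chi\}$, and it has mean zero. In the same way, a function of weight six replaces the part of weight six by its mean. That mean is $\gamma\sigma^2+k_0$. ∎

Put $Q=\delta q$ and $P=\delta^2p$. This multiplies the symplectic form by $\delta^3$, so the new Hamiltonian and the angular momentum are
$$\delta\,h(q,p)+\delta^3\big(\gamma\,\sigma(q)^2+k_0(q,p)\big)+O(\delta^4),\qquad L=2\delta^3[q,p]. \tag{5}$$

**Proof of Theorem A.** Diagonal pairs $(q,p)$ are the fixed points of conjugation by diagonal rotations, so all the changes of variables above preserve them. On these pairs $h$ is the planar problem of Lemma 1.2. Apply Proposition 1.1 to (5), with $n'=2$ and $n''=0$, on a small ball of actions. We obtain a set of tori of positive measure within distance $O(\delta)$ of the isotropic orbit. Its complement also has positive measure. ∎

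**Proof of the Corollary.** If $L=0$ and the Gauss law holds, then $A^T\dot A$ and $A\dot A^T$ are symmetric. By the theorem of Eckart and Young [EY], one left and one right rotation make both $A$ and $\dot A$ diagonal. So $M_d(E,0)$ is the quotient of an energy level of (2) by a finite group, and Theorem A applies. ∎

## 3. Proof of Theorem B: Rotating Fields.

On $S\times S$ the Hamiltonian $h$ is a central force problem in dimension five. Each orbit stays in a plane, so $h$ supplies only two frequencies. The missing one comes from the term $\gamma\sigma^2$, which makes the plane move.

Consider the pairs $(q,p)$ that are linearly independent and do not lie on a circular orbit of $h$. The actions $J'=(J_1,J_2)$ of the planar motion generate a free action of $\mathbb T^2$ on this set, commuting with conjugation. The flow of $J_2$ rotates $q$ and $p$ inside their plane.

The quotient of a level of $J'$ by $\mathbb T^2$ is the six-dimensional Grassmannian $Gr$ of oriented planes in $S$. If $\Pi\in Gr$ has positive orthonormal basis $e_1,e_2$, define
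$$\mu(\Pi)=[e_1,e_2],\qquad G(\Pi)=\frac1{2\pi}\int_0^{2\pi}\sigma(e_1\cos\phi+e_2\sin\phi)^2\,d\phi .$$
For the plane spanned by $q$ and $p$ we have $[q,p]=J_2\,\mu(\Pi)$. So, up to a constant factor, $\mu$ is the momentum map of $SO(3)$ on $Gr$. The corresponding reduced surfaces are
$$\Sigma_s=\{\Pi:\|\mu(\Pi)\|=s\}/SO(3),$$
and $G$ defines a Hamiltonian flow on each of them. We need two facts about this flow. Their proofs come after the proof of the Theorem.

**Claim 3.1.** *For $0<s\le1/2$, the function $G$ is not constant on $\Sigma_s$.*

**Claim 3.2.** *For small $s>0$, the flow of $G$ on $\Sigma_s$ has an annulus of closed orbits with non-constant period. The planes in this annulus have trivial stabilizer in $SO(3)$.*

**Proof of Theorem B.** Fix $s$ as in Claim 3.2. By Lemma 1.2 choose actions $J'_*=(J_{1*},J_{2*})$ at which $\det D^2h\ne0$. Fix $L_0\in so(3)$ with $\|L_0\|=sJ_{2*}$. The Hamiltonian (5) descends to
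$$\mathcal R=\{(q,p):[q,p]=L_0\}/SO(2),$$
where $SO(2)$ is the stabilizer of $L_0$. This space does not depend on $\delta$.

Near the points with $J'=J'_*$ that lie over the annulus, $SO(3)\times\mathbb T^2$ acts freely. There $\mathcal R$ is an analytic symplectic manifold of dimension six with a free action of $\mathbb T^2$. The functions $J_1,J_2,G$ commute, are independent, and have compact level components. By the Liouville–Arnold theorem, $J'$ extends to action variables $J=(J',J'')$, with $G=G(J)$.

The number $2\pi/|\partial_{J''}G|$ is the period of the flow of $G$ on the reduced surface. By Claim 3.2 there is therefore a ball $\Omega$ of actions on which
$$\det D^2h\ne0,\qquad \partial_{J''}G\ne0,\qquad \partial_{J''}^2G\neq0 .$$

We now average the term of order $\delta^3$ in (5) over $\mathbb T^2$. On $\mathcal R$ the function $|[q,p]|^2$ is constant, so the mean of $k_0$ is a function $f_0(J')$. Since $\mathbb T^2$ contains the rotations of the plane, the mean of $\sigma^2$ is $f_1(J')\,G$, where $f_1>0$ is the mean of $|q|^6$. Thus
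$$\bar k=f_0(J')+\gamma\,f_1(J')\,G(J).$$
By Lemma 1.3 the hypotheses of Proposition 1.1 hold, with $n'=2$ and $n''=1$.

Hence, for every small $\delta>0$, there is a bounded set of four-dimensional tori of positive measure in $M_3(3/2,\,2\delta^3L_0)$. Up to a space rotation, every small $L\ne0$ equals $2\delta^3L_0$ for some small $\delta$. Rescaling the energy finishes the proof. ∎

**Proof of Claim 3.1.** For $\alpha^2+\beta^2=1$ take
$$e_1=\frac1{\sqrt2}\begin{pmatrix}\alpha&0&\beta\\0&-\alpha&0\\\beta&0&0\end{pmatrix},\qquad e_2=\frac1{\sqrt2}\begin{pmatrix}0&\alpha&0\\\alpha&0&-\beta\\0&-\beta&0\end{pmatrix}.$$
The only nonzero entries of $[e_1,e_2]$ are $\pm t$, in positions $(1,2)$ and $(2,1)$, where $t=\alpha^2-\beta^2/2$. This number ranges over $[-\frac12,1]$. Since $\sigma=3\det$ on $S$,
$$\sigma(e_1\cos\phi+e_2\sin\phi)=\frac{3}{2\sqrt2}\,\alpha\beta^2\cos3\phi .$$
Therefore $G=\frac9{16}\alpha^2\beta^4=\frac1{12}(1-3t^2+2t^3)$. The choices $t=s$ and $t=-s$ give two points of $\Sigma_s$ with different values of $G$. ∎

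**Proof of Claim 3.2.** Commuting symmetric matrices can be diagonalized together. So $\mu^{-1}(0)$ is the single orbit of the plane $\Pi_0$ of diagonal matrices. The stabilizer $\Gamma$ of $\Pi_0$, as an oriented plane, is the tetrahedral group of order twelve.

Since $\Gamma$ is finite, the momentum map is a submersion at $\Pi_0$, and its kernel there is the tangent space of the orbit. Hence $\mu$ identifies an analytic $\Gamma$-invariant slice at $\Pi_0$ with a ball in $so(3)$, equivariantly. It follows that $\Sigma_s=S^2/\Gamma$ for small $s$, with $\Gamma$ acting by rotations.

The Hamiltonian vector field of $G$ lifts to an analytic $\Gamma$-invariant vector field on $S^2$. It vanishes at the fourteen points on the rotation axes of $\Gamma$. By Claim 3.1 it has an annulus of closed orbits, formed by regular level curves of $G$. These orbits avoid the axes, so their planes have trivial stabilizer.

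Suppose the period were constant on this annulus. The flow at that time would be the identity on an open set, and by analyticity on all of $S^2$. We would then have a nontrivial circle action on $S^2$ with at least fourteen fixed points. Such an action has exactly two, a contradiction. Passing to $S^2/\Gamma$ divides the period by a locally constant integer. ∎

## 4. Proof of Theorem C: Planar Fields.

From now on $d=2$, $E=1/2$ and $\ell=\|L\|$. We recall the reduction to two degrees of freedom, which appears in other coordinates in [BK].

By the Gauss law the range of $A+i\dot A$ is invariant under complex conjugation. So after a gauge rotation $A$ is a $2\times2$ matrix. Split it into its conformal and anticonformal parts, and regard these as vectors in two Euclidean planes, with lengths $r_1,r_2$. Then $V=(r_1^2-r_2^2)^2/8$. The Gauss law says that the two vectors have opposite angular momenta, each of size $\ell/2$. With $x=(r_1+r_2)/\sqrt2$ and $y=(r_1-r_2)/\sqrt2$ we get
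$$H=\tfrac12(\dot x^2+\dot y^2)+\tfrac12x^2y^2+U,\qquad U=\frac{\ell^2(x^2+y^2)}{2(x^2-y^2)^2}. \tag{6}$$
Here $x>|y|$ if $\ell>0$. If $\ell=0$ we use the whole plane. The space $M_2(1/2,L)$ is the quotient of the level $H=1/2$ by a finite group.

System (6) has the escaping solution $y=0$, $x=\sqrt{t^2+\ell^2}$. When $\ell=0$ this is understood modulo the symmetry $x\mapsto-x$. Take a local section through its point $t=0$, given by $\dot x=0$ if $\ell>0$ and by $x=0$ if $\ell=0$. It has coordinates $(y,\dot y)$.

Nearby solutions with $(y,\dot y)\neq0$ make a long excursion and come back. The following description of their return is a rigorous form of the adiabatic picture used for $\ell=0$ in [CS]. Put
$$\kappa(\ell)=\sqrt{1+e^{-\pi\ell^2}}-e^{-\pi\ell^2/2}.$$
This function is strictly increasing, with values in $(0,1)$.

**Proposition 4.1.** *There are linear coordinates $z=(z_1,z_2)$ on the section with the following properties. Put*
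$$j_+(z)=\kappa z_1^2+\kappa^{-1}z_2^2,\qquad j_-(z)=\kappa^{-1}z_1^2+\kappa z_2^2 .$$
*The return map $F$ is an analytic symplectic embedding of a punctured neighborhood of $0$. There is a continuous function $\Theta$ with $\arg F(z)\equiv\arg z-\Theta(z) \pmod{2\pi}$, and as $z\to0$,*
$$j_-(F(z))=j_+(z)\,(1+o(1)),\qquad \Theta(z)=\frac{2+o(1)}{3\,j_+(z)^2}.$$
*On compact intervals of values $\ell>0$, the map is analytic in $(z,\ell)$, the function $\Theta$ is jointly continuous, and the estimates are uniform.*

The proof is in appendix B. We also use two stability theorems for a fixed point of an analytic area-preserving map.

**(R)** The point is stable if it is elliptic with Diophantine rotation number (Rüssmann [R]).

**(S)** If both eigenvalues equal one, the point is stable when the generating function, less the part that generates the identity, has a strict extremum there (Simó [Si]).

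The plan is to find fixed points of $F^2$ that disappear as $\ell$ increases, and to follow one of positive index until it does. This use of the index is in the spirit of Mallet-Paret and Yorke [MY].

**Proof of Theorem C.** Fix $0<\ell_0<\ell_1$, and choose $r$ with $\kappa(\ell_0)^2<r<\kappa(\ell_1)^2$. Let $n$ be a large integer and $m=\lfloor n/r^2\rfloor$. On the sectors $C=\{|z_2|<z_1\}$ and $C'=\{|z_1|<z_2\}$ use the principal argument. For $(z,z')\in C\times C'$ consider the equations
$$\begin{aligned}\Theta(z)&=\arg z-\arg z'+2\pi m, & j_-(F(z))&=j_-(z'),\\ \Theta(z')&=\arg z'-\arg z+2\pi n, & j_-(F(z'))&=j_-(z).\end{aligned} \tag{7}$$
They say that $F(z)=z'$ and $F(z')=z$, with prescribed numbers of turns.

Put $\epsilon=(3\pi n)^{-1/2}$ and $(z,z')=\sqrt\epsilon\,(\zeta,\zeta')$. Divide the equations on the left by $2\pi n$ and those on the right by $\epsilon$. By Proposition 4.1 they converge as $n\to\infty$, uniformly on compact sets, to equations equivalent to
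$$j_+(\zeta)=j_-(\zeta')=r,\qquad j_-(\zeta)=j_+(\zeta')=1. \tag{8}$$
Since $r<1$, all solutions of (8) with $\ell\in[\ell_0,\ell_1]$ lie in one open set $O$ with compact closure in $C\times C'$.

There are no solutions at $\ell_1$, because $j_+\ge\kappa^2j_-$. For $\ell$ in a short interval $[\ell_0,\ell_0']$ there are four, all nondegenerate. The reflection $\zeta_2\mapsto-\zeta_2$ preserves the equations and reverses orientation, so both local degrees $+1$ and $-1$ occur.

Fix $n$ large. Let $X$ be the set of $(z,\ell)$, with $\ell\in[\ell_0,\ell_1]$, that come from solutions of (7) with $(\zeta,\zeta')\in O$. Write $X_\ell$ for its slices. Then:

(a) $X$ is compact, and it is open in the set of pairs $(z,\ell)$ with $F^2(z)=z$ and $\ell\in[\ell_0,\ell_1]$;

(b) $X_{\ell_1}$ is empty;

(c) for $\ell\in[\ell_0,\ell_0']$, some open and closed part of $X_\ell$ has fixed point index $+1$ for $F^2$.

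Properties (a) and (b) follow from the uniform convergence and the fact that the numbers of turns are locally constant. For (c), use $\xi=(\arg,j_-)$ as coordinates. Then (7) reads $\xi'=F_1(\xi)$, $\xi=F_2(\xi')$ for two lifts $F_1,F_2$ of $F$. So its local degrees are the indices of $F^2$, up to one common sign.

Call $\ell$ *good* if $F^2$ has a nonempty open invariant set with compact closure in its domain. The orbits through such a set form the open set required in the Theorem. A stable fixed point makes $\ell$ good. If every $\ell\in[\ell_0,\ell_0']$ is good we are done, so suppose that some $\ell$ in this interval is not.

The compact analytic set $X_\ell$ is then finite. Otherwise it would have dimension one, and it would contain a Jordan curve, since an even number of half-branches meet at each point. This curve lies in $C$, so it does not enclose the origin. The embedding $F^2$ fixes it pointwise, and hence preserves the disc that it bounds. Then $\ell$ would be good.

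By (c), some point of $X_\ell$ has positive index. The trace of $DF^2$ there is not greater than $2$, since the index would then be $-1$. Suppose it equals $2$. The index is then that of the gradient of the generating function in (S). An isolated critical point of an analytic function of two variables has positive index only at a strict extremum, so $\ell$ would be good. Hence the trace is less than $2$.

Continue this nondegenerate fixed point analytically, increasing $\ell$ as long as the trace stays below $2$. By (a) it remains in $X$, and by (b) it cannot reach $\ell_1$. By compactness and the implicit function theorem, the trace tends to $2$ at the end of the branch. So on some interval of $\ell$ the point is elliptic, with a non-constant analytic rotation number. By (R), almost every $\ell$ in that interval is good. ∎

## 5. Proof of Theorem D: Chaotic Motions.

We construct a topological horseshoe of the kind studied in [KY]. Fix $\ell\ge0$ and $1<\lambda<\kappa^{-2}$. For small $\epsilon>0$ let
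$$D=\{z:\ z_1,z_2>0,\ \ \epsilon\le j_\pm(z)\le\lambda\epsilon\}.$$
This set is compact. A *crossing* is a path in $D$ from $j_+=\epsilon$ to $j_+=\lambda\epsilon$. The diagonal $z_1=z_2$ contains one.

Consider the integers $m$ for which $(3\pi m)^{-1/2}$ lies in the middle third of $[\epsilon,\lambda\epsilon]$. For small $\epsilon$ there are at least two. Put $\vartheta_m(z)=\arg z-\Theta(z)+2\pi m$ and
$$D_m=\{z\in D:\ F(z)\in D,\ \ 0\le\vartheta_m(z)\le\pi/2\}.$$
These sets are compact and disjoint. We show that, for each $m$, every crossing has a subpath in $D_m$ whose image is a crossing.

By Proposition 4.1, along a crossing $\vartheta_m$ goes from negative values to values above $\pi/2$. Take a subpath on which it goes from $0$ to $\pi/2$ and stays between these values. There $\Theta=2\pi m+O(1)$, so
$$j_-(F(z))=(3\pi m)^{-1/2}(1+o(1))\in(\epsilon,\lambda\epsilon).$$
The image lies in the first quadrant. It starts on the $z_1$-axis, where $j_+=\kappa^2j_-<\epsilon$. It ends on the $z_2$-axis, where $j_+=\kappa^{-2}j_->\lambda\epsilon$. So it contains a crossing, as required.

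By induction every finite sequence of the sets $D_m$ is followed by an orbit of $F$. By compactness the same holds for every doubly infinite sequence. Thus $F$ has a compact invariant set that factors onto a full shift. The return time is bounded on this set, so the flow of (6) has positive entropy on a compact invariant set.

The natural maps from the energy level of (6) to $M_2(1/2,L)$ and $M_3(1/2,L)$ are finite-to-one, and so preserve entropy. Every $L\in so(3)$ is planar after a rotation. This proves Theorem D. ∎

## 6. Some Generalizations.

**Axisymmetric fields.** Restrict (2) to $x_2=x_3$. Then (5) has one degree of freedom, with $h$ proportional to $J^{4/3}$, and Proposition 1.1 applies with $n=1$. For each small $\delta$ the resulting tori enclose the isotropic orbit in the three-dimensional energy level. So that orbit is orbitally stable among axisymmetric fields of the same energy.

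**Terms of lower degree.** Add to (2) any polynomial of degree at most three in $x_1,x_2,x_3$. This covers mass terms and the spin zero model of [BNV]. After rescaling to energy $3/2$, the added term is $O(E^{-1/4})$ near the isotropic orbit. For a fixed small $\delta$, the smallness condition used in appendix A is open. Hence these systems are not ergodic at any sufficiently large energy.

**Other groups.** The Lie algebra of every compact connected non-abelian group contains $su(2)$. So for every such gauge group the homogeneous Yang–Mills equations have compact invariant sets of positive entropy.

The non-ergodicity results do not transfer in this way, because an $su(2)$ subsystem has measure zero. We leave open the ergodicity question for $SU(N)$ with $N\ge3$, and for $d=3$ with $\|L\|>\ell_*E^{3/4}$. Theorem C also does not include the value $\ell=0$ studied numerically in [DR].

## Appendix A. Averaging with Several Time Scales.

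We prove Proposition 1.1, using the following consequence of [BC, Theorem 1].

*Let $H_0(p)+f(p,\phi)$ have $m\geq 2$ degrees of freedom. Suppose it is real analytic and extends holomorphically to the complex $r$-neighborhood of a ball of radius $r$, times a complex strip of fixed width around $\mathbb T^m$. Suppose that the supremum of $\|D^2H_0\|$ lies between two fixed positive constants, and that $|\det D^2H_0|\ge\nu$ on the ball. Put $\eta=r^{-2}\sup|f|$. There are constants $c_0,C_0>0$ such that, if $\eta\le c_0\nu^8$, invariant quasi-periodic tori that are graphs over $\mathbb T^m$ fill all but a fraction $C_0\nu^{-m-5}\sqrt\eta$ of the real domain.*

**Proof of Proposition 1.1.** Since $\nabla h$ is an open map, there is $J_0\in\Omega$ at which $\omega=\nabla h$ is Diophantine. Put $\Delta=J-J_0$ and fix a large integer $M$. We make finitely many canonical changes, each the time-one map of a small analytic function.

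*(i) Averaging over $\tau$.* For $a=4,\dots,M$, a function $\delta^a\chi(J,\varphi,\tau)$ replaces the coefficient of $\delta^a$ by its mean over $\tau$. Since $K=O(\delta)$, all other changes have higher order in $\delta$.

*(ii) Averaging over $\varphi'$.* Expand in powers of $\Delta$. Treat the terms $\delta^a\Delta^bf(\varphi)$ with $3\le a\le M$ and $|b|\le M$, in order of increasing $a$ and then of increasing $|b|$. Let $\bar f$ be the mean of $f$ over $\varphi'$, and solve $\omega\cdot\partial_{\varphi'}\chi=f-\bar f$. The function $\delta^{a-1}\Delta^b\chi$ replaces $f$ by $\bar f$.

The new terms either have higher order in $\delta$, or have the same order in $\delta$, higher order in $\Delta$, and mean zero over $\varphi'$. In particular the mean of the coefficient of $\delta^3$ is still $\bar k$.

*(iii) Averaging over $\varphi''$, when $n''=1$.* For $a=4,\dots,M$, let $\delta^af(J,\varphi'')$ be the term to be averaged, and let $\bar f$ be its mean over $\varphi''$. Use the function $\delta^{a-3}\chi(J,\varphi'')$, where $\partial_{J''}\bar k\;\partial_{\varphi''}\chi=f-\bar f$. It commutes with $h(J')$. So it replaces $f$ by $\bar f$ and otherwise changes only terms of higher order.

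Each of these maps moves $\Delta$ by $O(\delta)$. On a complex domain independent of $\delta$ we therefore obtain
$$K=N(J,\delta)+O\big((\delta+|\Delta|)^M\big),\qquad N=\delta h+\delta^3\bar k+O(\delta^4).$$
If $n''=0$, then $\det D^2N=\delta^{n'}(\det D^2h+O(\delta))$. If $n''=1$, then
$$\det D^2N=\delta^{n'+3}\big(\det D^2h\;\partial^2_{J''}\bar k+O(\delta)\big).$$

Let $I$ be conjugate to $\tau$. The autonomous Hamiltonian $e^{I+K}$ has the same orbits as $I+K$. Its integrable part $H_0=e^{I+N}$ has Hessian determinant $H_0^{\,n+1}\det D^2N$.

Apply the quoted theorem on the ball of radius $r=\delta$ around $(I,J)=(0,J_0)$. We may take for $\nu$ a constant multiple of $\delta^{n'+3}$, and we have $\eta=O(\delta^{M-2})$. If $M$ is large enough, then for all small $\delta$ the hypothesis holds and the exceptional fraction is less than $1/2$. Forgetting $I$, these tori project to invariant tori of $K$ that fill a set of positive measure. ∎

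## Appendix B. Proof of Proposition 4.1.

We split each orbit into passages near the section, which are almost linear, and a long excursion, on which the action of the $y$-oscillation is almost constant.

Put $\rho=t^2+\ell^2$. The linearization of (6) in $y$ along the escaping solution is
$$\ddot\eta+\big(\rho+3\ell^2\rho^{-2}\big)\eta=0. \tag{9}$$

**Lemma B.1.** *The limits of $\frac12(\rho^{1/2}\eta^2+\rho^{-1/2}\dot\eta^2)$ as $t\to\pm\infty$ exist. They equal $j_\pm(z)$ in suitable positively oriented linear coordinates $z$ on the initial data. These coordinates depend analytically on $\ell>0$.*

**Proof.** Let $f$ solve Weber's equation $\ddot f+\rho f=0$. If $\ell=0$, take $\eta=f$. If $\ell>0$, put $g=tf-\ell^2\dot f$. Differentiation gives
$$\ddot g+\rho g=2\dot f+2\ell^2tf=\frac2\rho\,(t\dot g-g),$$
which says that $\eta=g/\sqrt\rho$ solves (9). Since $g(0)=-\ell^2\dot f(0)$ and $\dot g(0)=(1+\ell^4)f(0)$, all solutions arise in this way.

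A basis for Weber's equation is $W(-\ell^2/2,\pm\sqrt2\,t)$, where $W$ is the parabolic cylinder function of [DLMF, §12.14]. As $s\to+\infty$,
$$W(-\tfrac{\ell^2}2,s)=\sqrt{\frac{2\kappa}s}\,\big(\cos\omega+o(1)\big),\qquad W(-\tfrac{\ell^2}2,-s)=\sqrt{\frac2{\kappa s}}\,\big(\sin\omega+o(1)\big).$$
Both have the same phase $\omega=s^2/4+O(\log s)$, and the expansions may be differentiated.

Let $z_1,z_2$ be the coefficients of $f$ in this basis. The two limits for $f$ are then the same constant multiple of $j_+(z)$ and $j_-(z)$. Passing from $f$ to $\eta$ multiplies both by $1+\ell^4$. Rescale $z$, and change the sign of $z_2$ if necessary. ∎

For the nonlinear motion define $J$ and $\theta$ by
$$\sqrt x\,y=\sqrt{2J}\cos\theta,\qquad \dot y/\sqrt x=-\sqrt{2J}\sin\theta .$$

**Lemma B.2.** *Fix a large number $x_0$. Consider a solution of energy $1/2$ that starts at $x=x_0$ with $\dot x>0$ and $J=J_0>0$. If $J_0$ is small enough, the solution returns to $x=x_0$ with $\dot x<0$. At that time*
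$$J=J_0\big(1+O(x_0^{-2})\big),$$
*and $\theta$ has increased by $\big(\frac23+O(x_0^{-2})\big)J_0^{-2}$. The constants are uniform for bounded $\ell$.*

**Proof.** In the region $x\ge x_0$ we have $|y|\le1/x$, and conservation of energy gives
$$\dot x^2=1-2xJ-2U,\qquad 0\le U=O(x^{-2}). \tag{10}$$
In particular $|\dot x|\le1$ and $J\le1/(2x)$. The equations of motion are
$$\frac{\dot J}J=\frac{\dot x}x\cos2\theta+O(x^{-5}),\qquad \dot\theta=x+O(x^{-1}),\qquad \ddot x=-2J\cos^2\theta+O(x^{-3}).$$
Put
$$\psi=\log J-\frac{\dot x}{2x^2}\sin2\theta,\qquad \hat v=\dot x+\frac J{2x}\sin2\theta .$$
The oscillating terms cancel, and we get
$$\dot\psi=O(x^{-3}),\qquad \frac{d\hat v}{dt}=-J+O(x^{-3}). \tag{11}$$

We follow the solution through three stages. In the first, $\dot x\ge1/2$. Then $\int x^{-3}dt\le x_0^{-2}$, so $J=J_0(1+O(x_0^{-2}))$. By (10) this stage ends within time $O(1/J_0)$.

The second stage starts at $\dot x=1/2$ and lasts while $|\dot x|\le3/4$. By (10) we have $xJ\ge1/5$, so the errors in (11) are $O(J^3)$. Hence $\hat v$ decreases at rate $J(1+O(J^2))$, and $\hat v-\dot x=O(J^2)$. The stage ends at $\dot x=-3/4$ within time $O(1/J_0)$, and $J$ changes by a factor $1+O(J_0^2)$.

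The third stage lasts while $\dot x\le-1/2$ and $x\ge x_0$. Again $J$ changes by a factor $1+O(x_0^{-2})$. Since $x$ decreases, (10) gives $\dot x^2\ge\frac9{16}-O(x_0^{-2})$. So this stage ends at $x=x_0$.

Over the whole excursion $\int x^{-3}dt=O(x_0^{-2})$, provided $J_0$ is small enough. Measure time from its start. Then (10) and (11) give
$$\dot x=1-J_0t+O(x_0^{-2}),\qquad 2J_0\,x=1-\dot x^2+O(x_0^{-2}).$$
The duration is therefore $(2+O(x_0^{-2}))/J_0$, and
$$\int x\,dt=\frac1{2J_0^2}\left(\int_{-1}^1(1-s^2)\,ds+O(x_0^{-2})\right)=\frac{\frac23+O(x_0^{-2})}{J_0^2}.$$
Since $\dot\theta=x(1+O(x_0^{-2}))$, the Lemma follows. ∎

**Proof of Proposition 4.1.** Fix $x_0$ large and let $z\to0$. By differentiable dependence on initial data and Lemma B.1, the orbit of $z$ reaches $x=x_0$ with $J_0=j_+(z)(1+e)$. Here $e$ denotes an error that tends to zero when first $z\to0$ and then $x_0\to\infty$.

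By Lemma B.2 the orbit comes back to $x=x_0$ close to the incoming half of the escaping solution. It then crosses the section transversally at a point $F(z)$ near $0$. Lemma B.1, applied backwards in time, shows that the value of $J$ on its return to $x=x_0$ was $j_-(F(z))(1+e)$. This gives the first estimate. As a return map between transversal sections, $F$ is an analytic symplectic embedding, and it is analytic in $\ell>0$.

The total clockwise angle swept by $(y,\dot y)$ is continuous in $(z,\ell)$. For fixed $x_0$ it differs by a bounded amount from the increase of $\theta$ in Lemma B.2. Passing to the coordinates $z$ changes it by a bounded continuous function, and the result is $\Theta$. This gives the second estimate. All the bounds used are uniform on compact intervals of values $\ell>0$. ∎
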